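\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ac}{\mathcal A}
\newcommand{\mc}{\mathcal M}
\newcommand{\uc}{\mathcal U}
\newcommand{\tc}{\mathcal T}
\newcommand{\hc}{\mathcal H}
\newcommand{\wc}{\mathcal W}
\newcommand{\xc}{\mathcal X}
\newcommand{\yc}{\mathcal Y}
\newcommand{\dc}{\mathcal D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
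\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\modA}{\operatorname{mod}A}
\newcommand{\KA}{K^b(\operatorname{proj}A)}

\title{A higher Adachi--Iyama--Reiten correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc$ be a $d$-cluster tilting subcategory of an abelian category. We introduce $d$-radicals on $\mc$ and prove that they classify the intermediate $t$-structures in which $\mc$ has cohomology only in degrees $0$ and $d$. Over a finite-dimensional algebra, we prove that the finitely generated $d$-radicals are in bijection with the $\tau_d$-tilting pairs in $\mc$. This extends the bijection of Adachi, Iyama and Reiten to every $d$ and every $\mc$. The $d$-torsion classes are the $d$-radicals which take values in $\mc$, and we use this to determine the image of the known injection from functorially finite $d$-torsion classes to $\tau_d$-tilting pairs. As an application, the even-dimensional higher Stasheff--Tamari orders are realised as posets of classical torsion classes.
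\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two correspondences account for much of the importance of torsion classes. By Happel, Reiten and Smal\o\ \cite{HRS}, torsion pairs in an abelian category give rise to the $t$-structures lying between the standard one and its shift. By Adachi, Iyama and Reiten \cite{AIR}, the functorially finite torsion classes of a finite-dimensional algebra are in bijection with support $\tau$-tilting pairs, and with $2$-term silting complexes.

In higher homological algebra, the abelian category is replaced by a $d$-cluster tilting subcategory $\mc$ \cite{Iyama,Jasso}. J{\o}rgensen introduced $d$-torsion classes in this setting, and related them to the derived category when the ambient algebra is $d$-representation finite and $d$-hereditary \cite{Jorgensen}. They were compared with classical torsion classes in \cite{AJST}. August, Haugland, Jacobsen, Kvamme, Palu and Treffinger then characterised them by closure under $d$-extensions and $d$-quotients, and deduced that they form a complete lattice \cite{AHJ1}.

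The strongest higher version of \cite{AIR} that we know of is due to the same authors \cite{AHJ2}. They construct an injective map $\phi_d$ from functorially finite $d$-torsion classes to the maximal $\tau_d$-rigid pairs of \cite{JJ}, and prove that the $(d+1)$-term complex attached to each pair in the image is silting. We call a pair with this last property \emph{$\tau_d$-tilting}. For $d\geq2$ the map $\phi_d$ misses $\tau_d$-tilting pairs, even for an algebra of dimension five. One is therefore led to ask which torsion-theoretic objects the $\tau_d$-tilting pairs classify, and which of the pairs come from $d$-torsion classes. This paper answers both questions.

The answer is obtained by allowing torsion subobjects to leave $\mc$. A \emph{$d$-radical} on $\mc$ is a choice of a subobject $tM\subseteq M$ for each $M\in\mc$ such that
\[
\Ext^i(tM,\,M'/tM')=0\qquad\text{for all }M,M'\in\mc\text{ and }0\leq i\leq d-1 .
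\]
For $d=1$ this is the same as a torsion pair. For a module $T$, let $\tr_T M$ denote the sum of the images of all morphisms $T\to M$. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:AIR} and Proposition \ref{prop:inverse}]\label{intro:AIR}
Let $A$ be a finite-dimensional algebra and $\mc\subseteq\modA$ a $d$-cluster tilting subcategory. Then $(T,P)\mapsto\tr_T$ is an isomorphism of posets
\[
\{\text{$\tau_d$-tilting pairs in $\mc$}\}\xrightarrow{\ \sim\ }\{\text{finitely generated $d$-radicals on $\mc$}\}.
\]
The inverse sends $t$ to the pair $(T,P)$, where $T$ is the sum of the indecomposable $X\in\mc$ with $tX=X$ and $t(\tau_dX)=0$, and $P$ is the sum of the indecomposable projective modules $Q$ with $\Hom_A(Q,tM)=0$ for all $M\in\mc$.
\end{theorem}

Finite generation is automatic when $\mc$ has finitely many indecomposable objects. The theorem shows that the silting order on $\tau_d$-tilting pairs, which is defined by the vanishing of morphisms in $d$ different degrees, is just the inclusion order on the subcategories $\Fac T$.

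We deduce Theorem \ref{intro:AIR} from a higher version of the Happel--Reiten--Smal\o\ correspondence, which needs no finiteness assumption.

\begin{theorem}[Theorem \ref{thm:HRS}]\label{intro:HRS}
Let $\mc$ be a $d$-cluster tilting subcategory of an abelian category $\ac$, and let $\dc=D^b(\ac)$. The poset of $d$-radicals on $\mc$ is isomorphic to the poset of $t$-structures on $\dc$ whose aisle lies between $\dc^{\leq -d}$ and $\dc^{\leq0}$, and in which every object of $\mc$ has cohomology only in degrees $0$ and $d$.
\end{theorem}

The $d$-torsion classes are precisely the $d$-radicals with $t(\mc)\subseteq\mc$, see Proposition \ref{prop:dtors}. Hence every $d$-torsion class, functorially finite or not, determines a bounded $t$-structure. Combining this with the results of \cite{AHJ1}, we can locate the $d$-torsion classes among the $\tau_d$-tilting pairs.

\begin{theorem}[Theorems \ref{thm:image} and \ref{thm:closure}]\label{intro:image}
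Let $\mc\subseteq\modA$ be a $d$-cluster tilting subcategory.
\begin{enumerate}
\item A $\tau_d$-tilting pair $(T,P)$ lies in the image of $\phi_d$ if and only if $\tr_TM\in\mc$ for all $M\in\mc$, if and only if $\mc\cap\Fac T$ is closed under $d$-quotients.
\item Every $d$-radical lies below a least $d$-torsion class. The lattice of $d$-torsion classes is therefore the image of a closure operator on the poset of $d$-radicals.
\end{enumerate}
\end{theorem}

The vanishing of $\Ext^{d-1}(tM,M'/tM')$, together with the requirement $tM\in\mc$, already appears in the descriptions of $d$-torsion classes given in \cite{AJST,AHJ2}. It is the starting point for our definition. The poset of all $(d+1)$-term silting complexes was described by Gupta \cite{Gupta} and Zhou \cite{Zhou} in terms of torsion classes of \emph{complexes}. What is new here is that, in the presence of $\mc$, the relevant $t$-structures can be recovered from subobjects of objects of $\mc$, and that a single orthogonality condition decides which families of subobjects occur. Our proofs do not use the silting theorem of \cite{AHJ2}, except to identify the map $\phi_d$.

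We point out that two other parts of \cite{AIR} are not generalised here. We do not describe the Hasse diagram by mutation, and we do not claim that a $\tau_d$-rigid pair with as many summands as $A$ is $\tau_d$-tilting.

\subsection*{Structure of the paper}
Section \ref{sec:background} collects the results we rely on. In Section \ref{sec:radicals} we introduce $d$-radicals and prove Theorem \ref{intro:HRS}. Theorem \ref{intro:AIR} is proved in Section \ref{sec:tilting}, and Theorem \ref{intro:image} in Section \ref{sec:torsion}. Section \ref{sec:typeA} treats higher Auslander algebras of type $\mathbb A$.

\subsection*{Conventions and notation}
We fix an integer $d\geq1$, an essentially small abelian category $\ac$ and a $d$-cluster tilting subcategory $\mc\subseteq\ac$. We write $\dc=D^b(\ac)$, and let $\dc^{\leq n}$, $\dc^{\geq n}$ and $\dc^{[m,n]}$ consist of the complexes with cohomology in the indicated degrees. Subcategories are full and closed under isomorphisms. For subcategories $\xc,\yc\subseteq\dc$, the objects of $\xc*\yc$ are those $Z$ which admit a triangle $X\to Z\to Y\to X[1]$ with $X\in\xc$ and $Y\in\yc$. This operation is associative.

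The letter $A$ denotes a finite-dimensional algebra over a field $\kk$, and $\modA$ is the category of finite-dimensional right $A$-modules. We write $D=\Hom_\kk(-,\kk)$ and $\nu=D\Hom_A(-,A)$. The subcategory $\Fac T$ consists of the quotients of objects in $\add T$.

\section{Background and preliminaries}\label{sec:background}

\subsection{$d$-cluster tilting subcategories and $d$-torsion classes}

Recall that $\mc$ being \emph{$d$-cluster tilting} means that it is functorially finite, generating and cogenerating, and that
\[
\mc=\{X\mid \Ext^i(X,\mc)=0\text{ for }0<i<d\}=\{X\mid\Ext^i(\mc,X)=0\text{ for }0<i<d\}.
\]
By \cite[Proposition 3.17]{Jasso} and its dual, every $N\in\ac$ admits exact sequences
\begin{gather}
0\to M_{d-1}\to\cdots\to M_0\to N\to0,\label{eq:res}\\
0\to N\to V_1\to\cdots\to V_d\to0\label{eq:cores}
\end{gather}
with all $M_i$ and $V_i$ in $\mc$. For $X\in\mc$, dimension shifting along any sequence \eqref{eq:cores} gives
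\begin{equation}\label{eq:ext}
\Ext^i(X,N)\cong H^i\bigl(\Hom(X,V_1)\to\cdots\to\Hom(X,V_d)\bigr)\qquad\text{for }0\leq i\leq d-1,
\end{equation}
where $\Hom(X,V_1)$ is placed in degree $0$.

\begin{definition}[{\cite{Jorgensen}}]\label{def:dtors}
A subcategory $\uc\subseteq\mc$ is a \emph{$d$-torsion class} if every $M\in\mc$ admits an exact sequence
\[
0\to U_M\to M\to V_1\to\cdots\to V_d\to0
\]
in $\mc$, with $U_M\in\uc$, such that $0\to\Hom(U,V_1)\to\cdots\to\Hom(U,V_d)\to0$ is exact for all $U\in\uc$.
\end{definition}

A subcategory $\uc\subseteq\mc$ is \emph{closed under $d$-quotients} if every morphism $M\to U$ in $\mc$ with $U\in\uc$ has a $d$-cokernel with all terms in $\uc$.

\begin{theorem}[{\cite[Proposition 3.15, Theorems 3.17 and 4.3]{AHJ1}}]\label{thm:source}
Suppose that $\ac$ is a length category, and let $\uc\subseteq\mc$ be closed under finite direct sums and summands.
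\begin{enumerate}
\item If $\uc$ is closed under $d$-quotients, then every $M\in\mc$ has a right $\uc$-approximation which is a monomorphism.
\item The subcategory $\uc$ is a $d$-torsion class if and only if it is closed under $d$-extensions and $d$-quotients.
\item Any intersection of $d$-torsion classes is a $d$-torsion class.
\end{enumerate}
\end{theorem}

We use the running example of \cite{AHJ1} throughout.

\begin{example}\label{ex:running}
Let $A$ be given by the quiver $1\to2\to3$ with the path of length two as a relation. The indecomposable modules are the simple modules $S_1$, $S_2$, $S_3=P_3$ and the projective modules $P_1$, $P_2$ of length two. The only non-zero first extension groups between them are $\Ext^1_A(S_1,S_2)$ and $\Ext^1_A(S_2,S_3)$. The subcategory
\[
\mc=\add(S_3\oplus P_2\oplus P_1\oplus S_1)
\]
is $2$-cluster tilting, and it has six $2$-torsion classes.
\end{example}

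\subsection{$t$-structures and silting complexes}

We write a \emph{$t$-structure} on $\dc$ as a pair $(\xc,\yc)$ of subcategories such that
\[
\xc[1]\subseteq\xc,\qquad\yc[-1]\subseteq\yc,\qquad\Hom(\xc,\yc)=0,\qquad\dc=\xc*\yc.
\]
Its \emph{aisle} is $\xc$ and its \emph{heart} is $\hc=\xc\cap\yc[1]$. We order $t$-structures by inclusion of aisles. The following facts are standard, see \cite{BBD}. Each of $\xc$ and $\yc$ is the orthogonal of the other, so both are closed under extensions and summands. The \emph{truncation triangle} $X\to Z\to Y\to X[1]$ of an object $Z$, with $X\in\xc$ and $Y\in\yc$, is unique up to isomorphism. Two $t$-structures with $\xc\subseteq\xc'$ and $\yc\subseteq\yc'$ are equal.

Now let $\ac=\modA$. A complex $S\in\KA$ is \emph{silting} if $\Hom(S,S[i])=0$ for $i>0$ and $S$ generates $\KA$ as a thick subcategory. Silting complexes are ordered by $S\geq S'$ if $\Hom(S,S'[i])=0$ for $i>0$. Set
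\[
\xc_S=\{Z\in\dc\mid\Hom(S,Z[i])=0\text{ for }i>0\},\qquad
\yc_S=\{Z\in\dc\mid\Hom(S,Z[i])=0\text{ for }i\leq0\}.
\]

\begin{theorem}[{\cite{KY}}]\label{thm:KY}
The map $S\mapsto(\xc_S,\yc_S)$ is an isomorphism from the poset of basic silting complexes in $\KA$ to the poset of bounded $t$-structures on $D^b(\modA)$ whose heart is a length category.
\end{theorem}

Comparing $S$ with $A$ and $A[d]$, one sees that $\dc^{\leq-d}\subseteq\xc_S\subseteq\dc^{\leq0}$ if and only if $S$ is isomorphic to a complex of projective modules in degrees $-d,\dots,0$.

We also note that the cone of a right $\add S$-approximation of an object of $\xc_S$ lies in $\xc_S[1]$. This follows from the long exact sequence for $\Hom(S,-)$. In particular,
\begin{equation}\label{eq:coheart}
\add S=\{X\in\xc_S\mid\Hom(X,\xc_S[1])=0\},
\end{equation}
since the approximation splits for any $X$ in the right-hand side.

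\section{Higher radicals and $t$-structures}\label{sec:radicals}

\subsection{$d$-radicals}

\begin{definition}\label{def:radical}
A \emph{$d$-radical} $t$ on $\mc$ assigns a subobject $tM\subseteq M$ in $\ac$ to each $M\in\mc$ in such a way that, with $fM=M/tM$, we have
\[
\Ext^i(tM,fM')=0\qquad\text{for all }M,M'\in\mc\text{ and }0\leq i\leq d-1.
\]
We write $t\leq t'$ if $tM\subseteq t'M$ for all $M\in\mc$.
\end{definition}

The condition for $i=0$ shows that every morphism $M\to M'$ maps $tM$ into $tM'$. Thus $t$ and $f$ are additive functors $\mc\to\ac$. We denote their essential images by $\ft$ and $\ff$, and put
\[
\uc_t=\{M\in\mc\mid tM=M\}.
\]

\begin{remark}\label{rem:classical}
Suppose that $\ac$ is a length category, and let $\tc_t$ be the smallest torsion class in $\ac$ containing $\ft$. Since $\Hom(\tc_t,\ff)=0$, the torsion subobject of $M\in\mc$ with respect to $\tc_t$ is $tM$. It follows that $t\leq t'$ if and only if $\tc_t\subseteq\tc_{t'}$. Hence the $d$-radicals form a full subposet of the lattice of torsion classes in $\ac$.
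\end{remark}

The next result is close to \cite[Theorem 1.1]{AJST}. We include the short proof, which works in any abelian category.

\begin{proposition}\label{prop:dtors}
The map $t\mapsto\uc_t$ is an isomorphism from the poset of $d$-radicals with $\ft\subseteq\mc$ to the poset of $d$-torsion classes in $\mc$.
\end{proposition}

\begin{proof}
Let $\uc$ be a $d$-torsion class, and define $tM$ to be the image of $U_M\to M$. By \eqref{eq:ext}, the exactness condition in Definition \ref{def:dtors} says that
\begin{equation}\label{eq:Uorth}
\Ext^i(U,fM)=0\qquad\text{for }U\in\uc\text{ and }0\leq i\leq d-1.
\end{equation}
Since $tM\in\uc$, it follows that $t$ is a $d$-radical with $\ft\subseteq\mc$. The case $i=0$ shows that $tM$ is the largest subobject of $M$ lying in $\uc$. Hence $\uc_t=\uc$.

Conversely, let $t$ be a $d$-radical with $\ft\subseteq\mc$. For $M\in\mc$, the epimorphism $tM\to f(tM)$ is zero, so $tM\in\uc_t$. Condition \eqref{eq:Uorth} holds for $\uc_t$, because $U=tU$ for $U\in\uc_t$. Splicing $tM\to M$ with a sequence \eqref{eq:cores} for $fM$ and applying \eqref{eq:ext}, we see that $\uc_t$ is a $d$-torsion class with $U_M=tM$.

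The two constructions are mutually inverse and preserve the order.
\end{proof}

We write $t_\uc$ for the $d$-radical corresponding to a $d$-torsion class $\uc$.

\begin{example}\label{ex:running2}
In Example \ref{ex:running}, there are $2\cdot3\cdot3\cdot2$ ways of choosing a submodule of each indecomposable object of $\mc$. Seven of them are $2$-radicals. They are listed below, together with the pairs which Theorem \ref{thm:AIR} attaches to them.
\[
\begin{array}{|cccc|c|c|}
\hline
tS_3&tP_2&tP_1&tS_1&T&P\\ \hline
S_3&P_2&P_1&S_1&A&0\\
0&P_2&P_1&S_1&P_2\oplus P_1\oplus S_1&0\\
0&0&P_1&S_1&P_1\oplus S_1&P_3\\
0&0&0&S_1&S_1&P_2\oplus P_3\\
S_3&P_2&S_2&0&S_3\oplus P_2&P_1\\
S_3&S_3&0&0&S_3&P_1\oplus P_2\\
0&0&0&0&0&A\\ \hline
\end{array}
\]
The fifth row is the only one which is not a $2$-torsion class, as $S_2\notin\mc$. The torsion class $\add(S_3\oplus S_1)$ does not restrict to a $2$-radical, since $\Ext^1_A(tS_1,fP_2)=\Ext^1_A(S_1,S_2)\neq0$.
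\end{example}

\subsection{Resolving complexes by $\mc$}

The subcategory $\mc$ is not cluster tilting in $\dc$. However, it resolves every complex whose cohomology occupies at most $d$ consecutive degrees. The argument is modelled on \cite[Theorem 3.1]{IY}.

\begin{lemma}\label{lem:window}
We have $\dc^{[-d+1,0]}=\mc*\mc[1]*\cdots*\mc[d-1]$.
\end{lemma}

\begin{proof}
The right-hand side is clearly contained in the left-hand side. Let $Z\in\dc^{[-d+1,0]}$.

We first show that $Z$ has a right $\mc$-approximation in $\dc$ which is an epimorphism on $H^0$. Since $\mc$ is cogenerating, $Z$ is quasi-isomorphic to a possibly unbounded complex $M^{-d+1}\to M^{-d+2}\to\cdots$ with terms in $\mc$. With $K=\Ker(M^0\to M^1)$, we get
\[
Z\cong(M^{-d+1}\to\cdots\to M^{-1}\to K).
\]
This gives a triangle $K\to Z\to Z'\to K[1]$ with $Z'\in\mc[1]*\cdots*\mc[d-1]$, where $Z'=0$ if $d=1$. As $\Hom(\mc,Z')=0$, every morphism from an object of $\mc$ to $Z$ factors through $K$. Any right $\mc$-approximation $M\to K$ in $\ac$ is an epimorphism, so the composite $M\to K\to Z$ is as required.

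Set $Z_0=Z$. For $0\leq j\leq d-2$, complete such an approximation of $Z_j$ to a triangle
\[
Z_{j+1}\to M_j\to Z_j\to Z_{j+1}[1].
\]
The long exact cohomology sequence shows inductively that $Z_j\in\dc^{[-d+1+j,0]}$, so the construction can be continued. We claim that $\Hom(\mc,Z_j[i])=0$ for $1\leq i\leq j$. For $X\in\mc$ and $1\leq i\leq j+1\leq d-1$, consider the exact sequence
\[
\Hom(X,M_j[i-1])\to\Hom(X,Z_j[i-1])\to\Hom(X,Z_{j+1}[i])\to\Hom(X,M_j[i])=0.
\]
The first map is surjective if $i=1$, and its target vanishes by induction if $i>1$. This proves the claim.

Hence $Z_{d-1}$ lies in $\ac$ and satisfies $\Ext^i(\mc,Z_{d-1})=0$ for $0<i<d$, so $Z_{d-1}\in\mc$. Since $Z_j\in\mc*\{Z_{j+1}[1]\}$ for each $j$, the result follows.
\end{proof}

\subsection{The correspondence with $t$-structures}

\begin{definition}
A $t$-structure $(\xc,\yc)$ on $\dc$ with heart $\hc$ is \emph{adapted to $\mc$} if
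\[
\dc^{\leq-d}\subseteq\xc\subseteq\dc^{\leq0}\qquad\text{and}\qquad\mc\subseteq\hc*\hc[-d].
\]
\end{definition}

The first condition implies that the $t$-structure is bounded, and that objects of $\ac$ have cohomology in degrees $0,\dots,d$ with respect to it. The second condition says that only the two extreme degrees occur for objects of $\mc$. It is automatic if $d=1$.

\begin{theorem}\label{thm:HRS}
There is an isomorphism from the poset of $d$-radicals on $\mc$ to the poset of $t$-structures on $\dc$ adapted to $\mc$. It sends $t$ to the pair
\begin{align*}
\xc_t&=\dc^{\leq-d}*\ft*\ft[1]*\cdots*\ft[d-1],\\
\yc_t&=\ff*\ff[1]*\cdots*\ff[d-1]*\dc^{\geq1}.
\end{align*}
The truncation triangle of $M\in\mc$ is $tM\to M\to fM\to tM[1]$, and both $tM$ and $fM[d]$ lie in the heart.
\end{theorem}

\begin{proof}
\emph{From $d$-radicals to $t$-structures.} Let $t$ be a $d$-radical. Let $\xc$ be the extension closure of $\dc^{\leq-d}$ and the subcategories $\ft[i]$ with $i\geq0$. Let $\yc$ be the extension closure of $\dc^{\geq1}$ and the subcategories $\ff[j]$ with $j\leq d-1$. Then $\xc[1]\subseteq\xc$ and $\yc[-1]\subseteq\yc$.

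For $i\geq0$ and $j\leq d-1$, we have $\Hom(\ft[i],\ff[j])=0$ by Definition \ref{def:radical}. Moreover, $\xc\subseteq\dc^{\leq0}$ and $\yc\subseteq\dc^{\geq-d+1}$, so $\Hom(\xc,\dc^{\geq1})=0$ and $\Hom(\dc^{\leq-d},\yc)=0$. Hence $\Hom(\xc,\yc)=0$.

If $i<j$, then $\Hom(\ft[j],\ff[i+1])=0$. Every object of $\ff[i]*\ft[j]$ is thus a direct sum of its two ends, and
\[
\ff[i]*\ft[j]\subseteq\ft[j]*\ff[i].
\]
Using Lemma \ref{lem:window} and $\mc\subseteq\ft*\ff$, and applying this inclusion repeatedly, we obtain
\begin{align*}
\dc^{[-d+1,0]}&\subseteq(\ft*\ff)*(\ft[1]*\ff[1])*\cdots*(\ft[d-1]*\ff[d-1])\\
&\subseteq(\ft*\cdots*\ft[d-1])*(\ff*\cdots*\ff[d-1]).
\end{align*}
Consequently,
\[
\dc=\dc^{\leq-d}*\dc^{[-d+1,0]}*\dc^{\geq1}\subseteq\xc_t*\yc_t\subseteq\xc*\yc,
\]
and $(\xc,\yc)$ is a $t$-structure. Every object has a truncation triangle with ends in $\xc_t$ and $\yc_t$. By uniqueness of truncation triangles, this gives $\xc=\xc_t$ and $\yc=\yc_t$.

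For $M\in\mc$, we have $tM\in\xc$ and $tM[-1]\in\dc^{\geq1}\subseteq\yc$, so $tM\in\hc$. Likewise $fM[d]\in\dc^{\leq-d}\subseteq\xc$ and $fM[d-1]\in\yc$, so $fM[d]\in\hc$. The $t$-structure is therefore adapted to $\mc$, and the truncation triangle of $M$ is as stated. In particular, the $t$-structure determines $t$.

\emph{From $t$-structures to $d$-radicals.} Let $(\xc,\yc)$ be adapted to $\mc$. Taking orthogonals gives $\dc^{\geq1}\subseteq\yc\subseteq\dc^{\geq-d+1}$, so $\hc\subseteq\dc^{[-d,0]}$. Each $M\in\mc$ has a triangle
\[
M'\to M\to M''\to M'[1]
\]
with $M'\in\hc\subseteq\dc^{\leq0}$ and $M''\in\hc[-d]\subseteq\dc^{\geq0}$. The long exact cohomology sequence shows that $M'$ and $M''$ lie in $\ac$, and that $0\to M'\to M\to M''\to0$ is exact. Define $tM$ to be the image of $M'$, so that $fM\cong M''$.

There are no negative extensions between objects of $\hc$. Since $\ft\subseteq\hc$ and $\ff[d]\subseteq\hc$, we get $\Hom(\ft,\ff[i])=0$ for $i<d$. Thus $t$ is a $d$-radical. By construction $\xc_t\subseteq\xc$ and $\yc_t\subseteq\yc$, so the two $t$-structures are equal.

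\emph{Compatibility with the orders.} If $\xc_t\subseteq\xc_{t'}$, then $\Hom(tM,M/t'M)=0$ for all $M\in\mc$, and hence $t\leq t'$.

Conversely, suppose that $t\leq t'$. It suffices to show that each $N\in\ft$ lies in $\xc_{t'}$. Choose a resolution $M_\bullet$ of $N$ as in \eqref{eq:res}. In the exact sequence of complexes
\[
0\to tM_\bullet\to M_\bullet\to fM_\bullet\to0,
\]
the first term lies in $\xc_t$ and the last term lies in $\yc_t$. This is therefore the truncation triangle of $M_\bullet\cong N$. As $N\in\xc_t$, the inclusion $tM_\bullet\to M_\bullet$ is an isomorphism in $\dc$. It factors through the subcomplex $t'M_\bullet$, which lies in $\xc_{t'}$. Hence $N$ is a summand of an object of $\xc_{t'}$.
\end{proof}

\section{The correspondence with $\tau_d$-tilting pairs}\label{sec:tilting}

In this section $\ac=\modA$.

\subsection{$\tau_d$-tilting pairs}

For a module $N$ with minimal projective resolution $P_\bullet$, we set
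\[
P_{\leq d}(N)=(P_d\to\cdots\to P_0),
\]
placed in degrees $-d,\dots,0$. There is a triangle
\begin{equation}\label{eq:trunc}
\Omega^{d+1}N[d]\to P_{\leq d}(N)\to N\to\Omega^{d+1}N[d+1].
\end{equation}
The higher Auslander--Reiten translate is $\tau_dN=\Ker(\nu P_d\to\nu P_{d-1})$. It lies in $\mc$ whenever $N$ does \cite{Iyama}.

\begin{definition}
Let $T\in\mc$ be basic and let $P$ be a basic projective module. The pair $(T,P)$, considered up to isomorphism, is \emph{$\tau_d$-tilting} if
\[
S(T,P)=P_{\leq d}(T)\oplus P[d]
\]
is a silting complex. We order $\tau_d$-tilting pairs by the order on these silting complexes.
\end{definition}

For $d=1$, these are the support $\tau$-tilting pairs of \cite{AIR}. For general $d$, the terminology varies in the literature. The complexes $S(T,P)$ are the basic inner acyclic $(d+1)$-term silting complexes with zeroth homology in $\mc$ which are considered in \cite{AHJ2}.

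\begin{lemma}\label{lem:adapted}
Let $S$ be a basic silting complex. Then $(\xc_S,\yc_S)$ is adapted to $\mc$ if and only if $S\cong S(T,P)$ for a $\tau_d$-tilting pair $(T,P)$. In this case, the corresponding $d$-radical is the restriction of $\tr_T$ to $\mc$.
\end{lemma}

\begin{proof}
We may assume that $S$ is concentrated in degrees $-d,\dots,0$, as both conditions imply this. The $t$-structure is then adapted to $\mc$ if and only if
\begin{equation}\label{eq:middle}
\Hom(S,M[i])=0\qquad\text{for }M\in\mc\text{ and }0<i<d.
\end{equation}
For $M=DA$, this says that $H^{-i}(S)=0$ for $0<i<d$. If that holds, then $S$ is the beginning of a projective resolution of $T=H^0(S)$. Hence $S\cong P_{\leq d}(T)\oplus P[d]$ with $P$ projective, and $\Hom(S,M[i])\cong\Ext^i_A(T,M)$ for $0<i<d$. Thus \eqref{eq:middle} holds if and only if $S$ has this form with $T\in\mc$.

Let $t$ be the corresponding $d$-radical. By \eqref{eq:trunc} we have $T\in\xc_S$, so $\Hom_A(T,fM)=0$ and $\tr_TM\subseteq tM$. On the other hand, a right $\add S$-approximation $S'\to tM$ has its cone in $\xc_S[1]\subseteq\dc^{\leq-1}$. It therefore induces an epimorphism $H^0(S')\to tM$ with $H^0(S')\in\add T$. Hence $tM=\tr_TM$.
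\end{proof}

\subsection{Finitely generated $d$-radicals}

\begin{definition}
A $d$-radical $t$ is \emph{finitely generated} if it is finitely generated as a functor from $\mc$ to vector spaces. Explicitly, there are $W\in\mc$ and $w\in tW$ such that, for every $M\in\mc$, each element of $tM$ equals $g(w)$ for some $g\colon W\to M$.
\end{definition}

If $\mc$ has finitely many indecomposable objects, then every $d$-radical is finitely generated. A $d$-radical of the form $\tr_T$ with $T\in\mc$ is finitely generated, since it is a quotient of the functor $\Hom_A(T,-)\otimes_\kk T$.

\begin{lemma}\label{lem:coherent}
Let $t$ be a finitely generated $d$-radical and $N\in\modA$. There are $W\in\mc$ and $u\colon N\to tW$ such that every morphism $N\to tM$ with $M\in\mc$ factors through $u$.
\end{lemma}

\begin{proof}
As $\mc$ is covariantly finite in $\modA$, it has weak cokernels. The finitely presented covariant functors on $\mc$ are therefore closed under kernels, and finitely generated subfunctors of representable functors are finitely presented. In particular, $t\subseteq\Hom_A(A,-)$ is finitely presented.

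A free presentation $A^a\to A^b\to N\to0$ gives an exact sequence of functors
\[
0\to\Hom_A(N,t(-))\to t^b\to t^a.
\]
So $\Hom_A(N,t(-))$ is finitely generated, and we take $u$ to be a generator.
\end{proof}

The following is the key step. For a $d$-radical $t$, set
\[
\wc_t=\{C\in\KA\cap\dc^{\leq0}\mid\Hom(C,\xc_t[1])=0\}.
\]

\begin{proposition}\label{prop:approx}
Let $t$ be a finitely generated $d$-radical. Every $C\in\wc_t$ admits a triangle
\[
C\to S\to C'\to C[1]
\]
with $S\in\wc_t\cap\xc_t$ and $C'\in\wc_t$.
\end{proposition}

\begin{proof}
Write $\xc=\xc_t$. Since $\dc^{\leq-d-1}\subseteq\xc[1]$, there are no non-zero morphisms from $C$ to $\dc^{\leq-d-1}$. A minimal complex representing $C$ is therefore concentrated in degrees $-d,\dots,0$.

Let $\pi\colon C\to H^0(C)$ be the canonical morphism. Every morphism from $C$ to a module factors through $\pi$. Choose $u\colon H^0(C)\to tW$ as in Lemma \ref{lem:coherent}, and put $Q=P_{\leq d}(tW)$, with canonical morphism $q\colon Q\to tW$. The triangle \eqref{eq:trunc} shows that $Q\in\xc$, and also that $u\pi=qv$ for some $v\colon C\to Q$. Let $w\colon C\to C^{-d}[d]$ be the projection onto the leftmost term, and note that $C^{-d}[d]\in\dc^{\leq-d}\subseteq\xc$. We claim that
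\[
\begin{pmatrix}v\\ w\end{pmatrix}\colon C\to Q\oplus C^{-d}[d]
\]
is a left $\xc$-approximation.

Let $g\colon C\to X$ with $X\in\xc$. By the formula for $\xc_t$ in Theorem \ref{thm:HRS}, there are triangles
\[
X''\to X\xrightarrow{p}X'\to X''[1]\qquad\text{and}\qquad tM\xrightarrow{j}X'\to X_1[1]\to tM[1]
\]
with $X''\in\dc^{\leq-d}$, $M\in\mc$ and $X_1\in\xc$. As $\Hom(C,X_1[1])=0$, the morphism $pg$ factors through $j$. By the choice of $u$, we can hence write
\[
pg=jh\,u\pi=jhqv
\]
for some $h\colon tW\to tM$. Since $Q$ is concentrated in degrees at least $-d$, we have $\Hom(Q,X''[1])=0$. So $jhq=ph'$ for some $h'\colon Q\to X$.

Now $p(g-h'v)=0$, so $g-h'v$ factors through $X''$. The subcomplex of $C$ in degrees greater than $-d$ has no non-zero morphisms to $\dc^{\leq-d}$. Every morphism $C\to X''$ therefore factors through $w$. This proves the claim.

As $\dc$ is Krull--Schmidt, there is a minimal left $\xc$-approximation $C\to S$, where $S$ is a summand of $Q\oplus C^{-d}[d]$. Let $C'$ be its cone. Both $S$ and $C'$ lie in $\KA\cap\dc^{\leq0}$. Since $\xc$ is closed under extensions, Wakamatsu's lemma gives $\Hom(C',\xc[1])=0$, see the proof of \cite[Proposition 2.3]{IY}. Thus $C'\in\wc_t$. Finally, $S\in\wc_t$ because it is an extension of $C'$ by $C$.
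\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:AIR}
The following posets are isomorphic.
\begin{enumerate}
\item The $\tau_d$-tilting pairs in $\mc$.
\item The finitely generated $d$-radicals on $\mc$.
\item The $t$-structures on $D^b(\modA)$ which are adapted to $\mc$ and whose heart is a length category.
\end{enumerate}
The isomorphisms are given by $(T,P)\mapsto\tr_T$ and $t\mapsto(\xc_t,\yc_t)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:KY} and Lemma \ref{lem:adapted} identify the posets (1) and (3). By Theorem \ref{thm:HRS} and Lemma \ref{lem:adapted}, the map $(T,P)\mapsto\tr_T$ embeds (1) as a full subposet of (2). It remains to show that $\xc_t$ is the aisle of a silting complex whenever $t$ is finitely generated.

Set $C_0=A$. This lies in $\wc_t$, because $\xc_t[1]\subseteq\dc^{\leq-1}$. Proposition \ref{prop:approx} gives triangles
\[
C_j\to S^j\to C_{j+1}\to C_j[1]\qquad\text{for }0\leq j\leq d-1,
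\]
with $S^j\in\wc_t\cap\xc_t$ and $C_{j+1}\in\wc_t$. We have $C_0\in\dc^{\leq0}\subseteq\xc_t[-d]$, and the triangles show inductively that $C_j\in\xc_t[j-d]$. In particular $C_d\in\xc_t$. Hence
\[
S=S^0\oplus\cdots\oplus S^{d-1}\oplus C_d
\]
lies in $\wc_t\cap\xc_t$, which implies that $\Hom(S,S[i])=0$ for $i>0$. The triangles also show that $A$ lies in the thick subcategory generated by $S$. So $S$ is silting.

From $S\in\wc_t$ we get $\xc_t\subseteq\xc_S$, and from $S\in\xc_t$ we get $\yc_t\subseteq\yc_S$. The two $t$-structures are therefore equal.
\end{proof}

\begin{corollary}\label{cor:order}
For $\tau_d$-tilting pairs, we have $(T,P)\geq(T',P')$ if and only if $T'\in\Fac T$.
\end{corollary}

\begin{proof}
If $\tr_{T'}\leq\tr_T$ on $\mc$, then $T'=\tr_{T'}T'\subseteq\tr_TT'$, so $T'\in\Fac T$. The converse is clear.
\end{proof}

The inverse of $(T,P)\mapsto\tr_T$ can be described without complexes.

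\begin{proposition}\label{prop:inverse}
Let $(T,P)$ be a $\tau_d$-tilting pair and $t=\tr_T$.
\begin{enumerate}
\item An object $X\in\mc$ lies in $\add T$ if and only if $tX=X$ and $t(\tau_dX)=0$.
\item A projective module $Q$ lies in $\add P$ if and only if $\Hom_A(Q,tM)=0$ for all $M\in\mc$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $S=S(T,P)$, so that $\xc_S=\xc_t$. Let $C$ be a complex of projective modules in degrees $-d,\dots,0$. By \eqref{eq:coheart} and the formula for $\xc_t$, we have $C\in\add S$ if and only if
\begin{equation}\label{eq:test}
C\in\xc_t\qquad\text{and}\qquad\Hom(C,\ft[i])=0\quad\text{for }1\leq i\leq d.
\end{equation}
For $C=Q[d]$, this reduces to $\Hom_A(Q,\ft)=0$. This proves (2).

Now let $C=P_{\leq d}(X)$, which lies in $\add S$ if and only if $X\in\add T$. By \eqref{eq:trunc}, we have $C\in\xc_t$ if and only if $X\in\xc_t$, that is, $tX=X$. Since $\Ext^i_A(X,A)=0$ for $0<i<d$, the complex $\nu C[-d]$ is the beginning of an injective coresolution of $\tau_dX$. For any module $N$ and $1\leq i\leq d$, this gives
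\[
D\Hom(C,N[i])\cong\Hom(N[i],\nu C)\cong\Ext^{d-i}_A(N,\tau_dX).
\]
If these groups vanish for all $N\in\ft$, then the case $i=d$ shows that $t(\tau_dX)=0$. Conversely, if $t(\tau_dX)=0$, then $\tau_dX\in\ff$, and the groups vanish for $N\in\ft$ by Definition \ref{def:radical}. This proves (1).
\end{proof}

\section{Higher torsion classes among the $d$-radicals}\label{sec:torsion}

We first compare the two finiteness conditions.

\begin{lemma}\label{lem:ff}
A $d$-torsion class $\uc$ in $\mc\subseteq\modA$ is functorially finite if and only if $t_\uc$ is finitely generated.
\end{lemma}

\begin{proof}
The morphisms $t_\uc M\to M$ are right $\uc$-approximations, so $\uc$ is always contravariantly finite. If $\uc$ is covariantly finite, then the image of $1$ under a left $\uc$-approximation of $A$ generates $t_\uc$. If $t_\uc$ is finitely generated, then the morphism $u$ in Lemma \ref{lem:coherent} is a left $\uc$-approximation of $N$.
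\end{proof}

Theorem \ref{thm:AIR} thus attaches a $\tau_d$-tilting pair to each functorially finite $d$-torsion class. It also shows that the heart associated with a $d$-torsion class $\uc$ is a length category if and only if $\uc$ is functorially finite.

The pair we obtain is $\phi_d(\uc)$. Indeed, by \cite{AHJ2} the pair $\phi_d(\uc)=(M_\uc,P_\uc)$ is $\tau_d$-tilting, and $M_\uc$ is an object of $\uc$ which generates $\uc$. Hence $\tr_{M_\uc}=t_\uc$ on $\mc$.

\begin{theorem}\label{thm:image}
The following are equivalent for a $\tau_d$-tilting pair $(T,P)$ in $\mc\subseteq\modA$.
\begin{enumerate}
\item The pair $(T,P)$ lies in the image of $\phi_d$.
\item We have $\tr_TM\in\mc$ for all $M\in\mc$.
\item The subcategory $\mc\cap\Fac T$ is closed under $d$-quotients.
\end{enumerate}
In this case $(T,P)=\phi_d(\mc\cap\Fac T)$.
\end{theorem}

\begin{proof}
Let $t=\tr_T$ and $\uc=\uc_t=\mc\cap\Fac T$. Conditions (1) and (2) are equivalent by Theorem \ref{thm:AIR}, Proposition \ref{prop:dtors} and Lemma \ref{lem:ff}. If they hold, then $\uc$ is the corresponding $d$-torsion class, and (3) follows from Theorem \ref{thm:source}(2).

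Assume (3), and let $M\in\mc$. By Theorem \ref{thm:source}(1), there is a submodule $U\subseteq M$ in $\uc$ through which every morphism from an object of $\uc$ to $M$ factors. We have $U\subseteq\tr_TM$ because $U\in\Fac T$, and $\tr_TM\subseteq U$ because $T\in\uc$. Hence $\tr_TM=U\in\mc$.
\end{proof}

The remaining $d$-radicals can be approximated from above by $d$-torsion classes.

\begin{theorem}\label{thm:closure}
Suppose that $\ac$ is a length category. For every $d$-radical $t$ there is a $d$-torsion class $\overline{\uc}(t)$ such that, for all $d$-torsion classes $\uc$,
\[
t\leq t_\uc\iff\overline{\uc}(t)\subseteq\uc.
\]
It is the smallest $d$-torsion class containing the targets of the minimal left $\mc$-approximations of the objects of $\ft$. In particular, the map $\uc\mapsto t_\uc$ sends intersections to greatest lower bounds.
\end{theorem}

\begin{proof}
For $M\in\mc$, let $\varphi_M\colon tM\to W_M$ be a minimal left $\mc$-approximation. By Theorem \ref{thm:source}(3), there is a smallest $d$-torsion class $\overline{\uc}(t)$ containing all the $W_M$.

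Suppose that $W_M\in\uc$. The inclusion $tM\to M$ factors through $W_M$, so $tM\subseteq t_\uc M$.

Suppose conversely that $t\leq t_\uc$. As $\Hom(tM,fW_M)=0$, the image of $\varphi_M$ is contained in $tW_M\subseteq t_\uc W_M$. Since $t_\uc W_M\in\mc$, there is a morphism $W_M\to t_\uc W_M$ whose composite $e$ with the inclusion into $W_M$ satisfies $e\varphi_M=\varphi_M$. By minimality $e$ is invertible, so $W_M=t_\uc W_M\in\uc$.

For the last claim, we have $t\leq t_{\uc_i}$ for all $i$ if and only if $\overline{\uc}(t)\subseteq\bigcap_i\uc_i$. This holds if and only if $t\leq t_{\bigcap_i\uc_i}$.
\end{proof}

\begin{example}\label{ex:running3}
The poset in Example \ref{ex:running2} is a heptagon. Its two maximal chains are given by the rows $1,2,3,4,7$ and $1,5,6,7$. For the $2$-radical $t$ in the fifth row, we have $\ft=\add(S_3\oplus P_2\oplus S_2)$, and the minimal left $\mc$-approximation of $S_2$ is $S_2\to P_1$. Hence $\overline{\uc}(t)$ contains $A$ and equals $\mc$. Collapsing the edge between the first and the fifth row yields the six-element lattice of $2$-torsion classes found in \cite{AHJ1}.
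\end{example}

\section{Higher Auslander algebras}\label{sec:typeA}

Let $A=A_n^d$ be the higher Auslander algebra of type $\mathbb A$, with its $d$-cluster tilting subcategory $\mc_n^d$, in the notation of \cite[Section 5]{AHJ1}. The algebra in Example \ref{ex:running} is $A_2^2$. The global dimension of $A$ is at most $d$, so the complexes $S(T,P)$ are the basic silting complexes in $\add(\mc_n^d\cup\{A[d]\})$.

Building on work of Oppermann and Thomas \cite{OT}, Williams identified these complexes with the triangulations of the $2d$-dimensional cyclic polytope $C(n+2d+1,2d)$. Under this identification, the silting order becomes the second higher Stasheff--Tamari order \cite{W1,W2}. We orient the latter order so that the identification is order-preserving.

\begin{corollary}\label{cor:HST}
The second higher Stasheff--Tamari order on the triangulations of $C(n+2d+1,2d)$ is isomorphic to the poset of $d$-radicals on $\mc_n^d$. In particular, it is a full subposet of the lattice of torsion classes in $\operatorname{mod}A_n^d$, and the lattice of $d$-torsion classes in $\mc_n^d$ is the image of a closure operator on it.
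\end{corollary}

\begin{proof}
The category $\mc_n^d$ has finitely many indecomposable objects, so all $d$-radicals are finitely generated. The claims follow from Theorem \ref{thm:AIR}, Remark \ref{rem:classical} and Theorem \ref{thm:closure}.
\end{proof}

For $d=1$, the closure operator is the identity, and we recover the description of the Tamari lattice by torsion classes. For $d=2$ and $n=2$, Example \ref{ex:running2} lists the seven triangulations of $C(7,4)$, of which six are closed.

\end{document}
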